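\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of Lasserre Integrality Gaps for Graph Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Nazari, and Zhang showed that polynomially many levels of the Lasserre hierarchy leave a polynomial integrality gap for directed and undirected spanner problems. Their proof imports a gap instance for \textsc{Projection Games} and then checks the slack moment matrices case by case. We give a short proof from first principles, which starts from one linear equation per edge of a sparse random graph. It also yields larger gaps. After $\Omega(n^{1/9})$ levels, the gap is $\Omega(n^{1/9}/\log n)$ for \textsc{Directed $(2k-1)$-Spanner} whenever $2\le k\le n/4$, and $\Omega(n^{1/(2k+5)}/\log n)$ for \textsc{Basic $(2k-1)$-Spanner}. The first bound also holds for \textsc{Directed Steiner Network} and \textsc{Shallow-Light Steiner Network}.
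\end{abstract}

\section{Introduction}

A $t$-spanner of a graph is a subgraph in which no distance has grown by more than a factor of $t$, called the \emph{stretch}~\cite{PS89}. Finding a $t$-spanner with as few edges as possible is the \textsc{Basic $t$-Spanner} problem for undirected inputs, and \textsc{Directed $t$-Spanner} for directed ones. All of our graphs have unit edge lengths, so it is enough to join the endpoints of each edge by a path of length at most $t$.

The greedy algorithm of Alth\"ofer et al.~\cite{ADDJS93} approximates \textsc{Basic $(2k-1)$-Spanner} within $O(n^{1/k})$. In the directed case, LP rounding achieves $\tilde O(\sqrt n)$~\cite{BBMRY13}. The known hardness results~\cite{Kor01,EP07,DKR16} are only subpolynomial, while the flow LP of Dinitz and Krauthgamer has polynomial integrality gaps for both problems~\cite{DK11,DZ16}. One is therefore led to ask whether stronger relaxations do much better.

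Dinitz, Nazari, and Zhang~\cite{DNZ} answered this question for the Lasserre hierarchy. For every constant $0<\varepsilon<1$ and all large $n$, they proved that at level $n^{\Omega(\varepsilon)}$ the gaps for \textsc{Directed} and \textsc{Basic $(2k-1)$-Spanner} are at least
\begin{equation}\label{eq:old}
\left(\frac nk\right)^{\frac1{18}-\Theta(\varepsilon)}
\qquad\text{and}\qquad
\frac1k\left(\frac nk\right)^{\min\left\{\frac1{18},\frac5{32k-6}\right\}-\Theta(\varepsilon)},
\end{equation}
respectively. Their argument rests on a Lasserre gap for \textsc{Projection Games}~\cite{Man15,CMMV17}, which in turn rests on lower bounds for random CSPs~\cite{Tul09,BCGVZ12}.

\subsection{Our Results and Techniques}

We give a self-contained proof of the following two theorems, for the same SDP as in~\cite{DNZ}. Throughout, hidden constants are absolute and logarithms are to base two.

\begin{theorem}\label{thm:dir}
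For all sufficiently large $n$ and all $2\le k\le n/4$, the Lasserre SDP of level $\Omega(n^{1/9})$ for \textsc{Directed $(2k-1)$-Spanner} has integrality gap $\Omega(n^{1/9}/\log n)$ on $n$-vertex graphs.
\end{theorem}

\begin{theorem}\label{thm:undir}
For all sufficiently large $n$ and all $k\ge2$, the Lasserre SDP of level $\Omega(n^{1/9})$ for \textsc{Basic $(2k-1)$-Spanner} has integrality gap $\Omega(n^{1/(2k+5)}/\log n)$ on $n$-vertex graphs.
\end{theorem}

Passing to a lower level cannot decrease the gap, so these theorems give~\eqref{eq:old} at level $n^{\varepsilon/10}$ for every constant $0<\varepsilon<1$. In the directed case, our range of $k$ contains that of~\cite{DNZ}, whose instances have $n/k\to\infty$. In the undirected case, the bound in~\eqref{eq:old} exceeds $1$ only when $k=O(1/\varepsilon)$, and $\frac1{2k+5}>\frac5{32k-6}$ for all $k\ge2$.

Three changes make the proof short. First, the reduction to spanners does not need projection constraints. We use a game whose labels are points of a finite plane, with one linear equation on each edge. We also bound directly the number of labels needed to cover all edges, so there is no need to round a solution to a single labeling.

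Second, we never decompose a slack moment matrix. We associate an edge set with each labeling of the game, in such a way that each demand is met as soon as \emph{one} particular equation holds. The slack of each LP constraint is then a sum of squares plus a term that vanishes when that equation holds. This one observation proves feasibility for all constraints of all the problems we consider.

Third, we span all auxiliary edges through a single shared path, which is just too long to serve the demands that encode the game. The stretch then adds $O(k)$ vertices to the directed instance instead of multiplying its size by $k$. This is why the bound in Theorem~\ref{thm:dir} does not depend on $k$.

\paragraph{Extensions.}
Gaps of $n^{1/16-\Theta(\varepsilon)}$ were shown in~\cite{DNZ} for two further network design problems. A subgraph of our directed instance improves both; see Appendix~\ref{app:ext}.

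\begin{theorem}\label{thm:ext}
For all sufficiently large $n$, the Lasserre SDPs of level $\Omega(n^{1/9})$ for \textsc{Directed Steiner Network} and \textsc{Shallow-Light Steiner Network} have integrality gap $\Omega(n^{1/9}/\log n)$.
\end{theorem}

\paragraph{Relation to Earlier Work.}
The closest work is~\cite{DNZ}. We follow its plan of transferring a perfect fractional solution of a game to a spanner instance. The underlying reduction from \textsc{Min-Rep}, with many copies of the game graph attached to one set of label vertices, goes back to Kortsarz~\cite{Kor01} and Elkin and Peleg~\cite{EP07}. Random games were used for spanner LP gaps in~\cite{DK11,DZ16}. The use of large girth and pendant paths in the undirected case also comes from this literature~\cite{EP07,DK11,DKR16,DZ16}.

The functional in Section~\ref{sec:pseudo} is the construction of Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08}, written in the language of pseudo-expectations (see~\cite{BS14}). Tulsiani~\cite{Tul09} extended it to larger fields and studied its behavior under reductions. It was combined with low-dimensional codes over polynomially large fields in~\cite{BCGVZ12,Man15,CMMV17}. Our expansion estimate~\eqref{eq:exp} is a form of the usual distance argument for Tanner codes~\cite{Tan81,SS96}, whose quantum versions have also been used for Lasserre lower bounds~\cite{HL22}. We prove everything that we need from these sources.

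\section{Preliminaries: Lasserre Hierarchy}

We use the same form of the hierarchy~\cite{Las01} as~\cite{DNZ}.

\begin{definition}[Lasserre Hierarchy]\label{def:las}
Consider an LP that minimizes $\sum_{e\in E}x_e$. A solution to its level-$r$ Lasserre SDP is a family of numbers $y_I\in[0,1]$, indexed by the sets $I\subseteq E$, such that $y_\varnothing=1$, the \emph{moment matrix} $(y_{I\cup J})_{|I|,|J|\le r+1}$ is positive semidefinite (PSD), and for each LP constraint $\sum_e z_ex_e\ge z_0$ the \emph{slack moment matrix}
\[
\Big(\sum_{e\in E} z_e\,y_{I\cup J\cup\{e\}}-z_0\,y_{I\cup J}\Big)_{|I|,|J|\le r}
\]
is PSD. The value of the solution is $\sum_e y_{\{e\}}$.
\end{definition}

The integrality gap of an instance is its integral optimum divided by the least value of an SDP solution.

\section{Linear Games: Definition and Gap Instance}\label{sec:game}

Let $d$ be a power of two that exceeds a sufficiently large absolute constant, and put
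\[
q=d^2,\qquad \Sigma=\F_q^2,\qquad T=|\Sigma|=d^4,\qquad g=\left\lfloor \frac{d}{5\log d}\right\rfloor .
\]
The elements of $\Sigma$ are called \emph{labels}. Note that $\F_q$ has characteristic two.

\begin{definition}[Linear Game]
A linear game consists of a bipartite graph $H=(L\cup R,E_H)$ with a \emph{color} $c_{uv}\in\F_q$ and a value $b_{uv}\in\F_q$ on each edge, where edges sharing a vertex have different colors. Write $a_{uv}=(1,c_{uv})$. A pair of labels $(\sigma,\tau)$ \emph{satisfies} the edge $uv$ if
\[
a_{uv}\cdot(\sigma+\tau)=b_{uv}.
\]
A \emph{cover} is a set $\Lambda\subseteq(L\cup R)\times\Sigma$ that contains, for each edge $uv$, elements $(u,\sigma)$ and $(v,\tau)$ such that $(\sigma,\tau)$ satisfies $uv$.
\end{definition}

We always write edges as $uv$ with $u\in L$ and $v\in R$. For each edge and each $\sigma$, exactly $q$ labels $\tau$ give a satisfying pair.

A \emph{labeling} is an element $\xi\in\Sigma^{L\cup R}$. Let $B_{uv}(\xi)$ be $0$ if $(\xi_u,\xi_v)$ satisfies $uv$, and $1$ otherwise. A real function of $\xi$ has \emph{degree at most $D$} if it is a sum of functions that each depend on at most $D$ of the labels $\xi_w$. The degree of a product is at most the sum of the degrees.

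The next lemma gives a game that has only large covers, but looks satisfiable to functions of low degree.

\begin{lemma}\label{lem:game}
Let $\kappa\ge2$ and $N\ge(2d)^{2\kappa+1}$ be integers. There are an integer $r=\Omega(N/d^4)$ and a linear game with the following properties.
\begin{enumerate}
\item $|L|=|R|=N$, and $H$ has maximum degree at most $d$ and girth greater than $2\kappa$.
\item Every cover has more than $gN$ elements.
\item There is a linear functional $\pE$ on the real functions of $\xi$ such that
\[
\pE[1]=1,\qquad \pE[f^2]\ge0,\qquad \pE[B_{uv}f]=0
\]
for every edge $uv$ and every $f$ of degree at most $2r+2$.
\end{enumerate}
\end{lemma}

We prove the three parts in order. Set $m_0=N/(40d)^4$ and $r=\lfloor m_0/64\rfloor-1$. Since $N\ge(2d)^5$ and $d$ is large, we have $r\ge1$ and $r=\Omega(N/d^4)$.

\subsection{The Graph}

\begin{claim}\label{claim:graph}
There is a properly edge-colored graph $H$ as in part~1 that has at least $dN/2$ edges, and in which any $m\le m_0$ edges touch at least $3m/4$ vertices.
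\end{claim}
\begin{proof}
Take $d$ independent uniformly random perfect matchings between $L$ and $R$, and give each matching its own color. Any $m\le N/2$ distinct colored pairs are all present with probability at most $(N-m)^{-m}\le(2/N)^m$.

If $m$ edges touch fewer than $3m/4$ vertices, then they lie inside a set of $j=\lfloor 3m/4\rfloor$ vertices. Since $(2\mathrm eN/j)^j$ increases with $j\le 2N$, there are at most $(8N/m)^{3m/4}$ such sets. Each contains at most $dm^2/4$ colored pairs, from which $m$ can be chosen in at most $(dm)^m$ ways. So for $1\le m\le m_0$ this happens with probability at most
\[
\left(\Big(\frac{8N}m\Big)^{3/4}\cdot dm\cdot\frac2N\right)^m
\le\left(10d\Big(\frac mN\Big)^{1/4}\right)^m\le4^{-m}.
\]
These probabilities sum to at most $1/3$.

Count two parallel edges as a cycle of length two. The expected number of cycles of length at most $2\kappa$ is at most
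\[
\sum_{\ell=1}^\kappa(Nd)^{2\ell}(2/N)^{2\ell}\le2(2d)^{2\kappa}\le N,
\]
so with probability at least $1/2$ there are at most $2N$ of them. Fix an outcome that passes both tests, and delete an edge from each of these cycles. At least $dN-2N\ge dN/2$ edges remain.
\end{proof}

\subsection{Covers Are Large}

Choose the values $b_{uv}$ independently and uniformly. A superset of a cover is a cover, so it suffices to rule out covers of size exactly $gN$. Fix a set $\Lambda$ of this size, and let $n_w$ be the number of labels that it gives to the vertex $w$. It covers the edges independently, and covers $uv$ with probability at most $n_un_v/q$.

Let $M=|E_H|\ge dN/2$. The $2M$ factors of $\prod_{uv}n_un_v$ have sum at most $d\cdot gN\le2Mg$, so by the AM--GM inequality their product is at most $g^{2M}$. Hence
\[
\Pr[\Lambda\text{ is a cover}]\le(g/d)^{2M}\le2^{-dN}.
\]
The number of choices for $\Lambda$ is $\binom{2Nd^4}{gN}\le(2\mathrm ed^4)^{gN}<d^{5gN}\le2^{dN}$. So for some choice of $b$ none of them is a cover, which proves part~2. Fix this $b$.

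\subsection{The Functional}\label{sec:pseudo}

Let $D=2r+2$, so that $32D\le m_0$. For $\lambda\in\F_q^{E_H}$, define $\partial\lambda\in\Sigma^{L\cup R}$ by letting $(\partial\lambda)_w$ be the sum of $\lambda_{uv}a_{uv}$ over the edges $uv$ incident to $w$. Thus combining the equations of the game with coefficients $\lambda$ gives the equation $\partial\lambda\cdot\xi=b\cdot\lambda$. We write $|\lambda|$ for the number of edges at which $\lambda$ is nonzero, and for $\alpha\in\Sigma^{L\cup R}$ we write $|\alpha|$ for the number of vertices at which $\alpha$ is nonzero. We claim that
\begin{equation}\label{eq:exp}
|\lambda|\le32D\quad\Longrightarrow\quad|\lambda|\le8\,|\partial\lambda|.
\end{equation}
Indeed, suppose that the support of $\lambda$ has $m$ edges and touches $j\ge3m/4$ vertices. The vectors $a_{uv}$ at any one vertex are pairwise linearly independent. So a touched vertex at which $\partial\lambda$ vanishes meets at least three edges of the support. Summing degrees gives $2m\ge3j-2|\partial\lambda|\ge9m/4-2|\partial\lambda|$, which proves~\eqref{eq:exp}.

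Call $\lambda$ \emph{short} if $|\lambda|\le16D$. If $\lambda$ and $\mu$ are short, then applying~\eqref{eq:exp} to $\lambda+\mu$ shows that
\begin{enumerate}
\item[(a)] if $\partial\lambda=\partial\mu$, then $\lambda=\mu$;
\item[(b)] if $|\partial(\lambda+\mu)|\le2D$, then $\lambda+\mu$ is short.
\end{enumerate}

Fix a nontrivial additive character $\psi:\F_q\to\{\pm1\}$. The functions $\chi_\alpha(\xi)=\psi(\alpha\cdot\xi)$, for $\alpha\in\Sigma^{L\cup R}$, form a basis for the real functions of $\xi$. Those with $|\alpha|\le D$ span the functions of degree at most $D$. Define $\pE$ on this basis by
\[
\pE[\chi_\alpha]=\begin{cases}\psi(b\cdot\lambda)&\text{if $\alpha=\partial\lambda$ for a short $\lambda$,}\\0&\text{otherwise.}\end{cases}
\]
This is well defined by~(a), and taking $\lambda=0$ gives $\pE[1]=1$.

\paragraph{Squares.}
For $|\alpha|,|\beta|\le D$, write $\alpha\sim\beta$ if $\alpha+\beta=\partial\lambda$ for a short $\lambda$. This relation is reflexive and symmetric, and it is transitive by~(b). Choose a representative of each class. For each $\alpha$, let $\lambda_\alpha$ be the short vector for which $\alpha+\partial\lambda_\alpha$ is the representative of its class.

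If $\alpha\sim\beta$, then $\partial(\lambda_\alpha+\lambda_\beta)=\alpha+\beta$, and $\lambda_\alpha+\lambda_\beta$ is short by~(b). Since $\chi_\alpha\chi_\beta=\chi_{\alpha+\beta}$, it follows that $\pE[\chi_\alpha\chi_\beta]=\psi(b\cdot\lambda_\alpha)\psi(b\cdot\lambda_\beta)$. If $\alpha\not\sim\beta$, then $\pE[\chi_\alpha\chi_\beta]=0$. So for $f=\sum_{|\alpha|\le D}f_\alpha\chi_\alpha$ we have
\[
\pE[f^2]=\sum_{\text{classes }Q}\Big(\sum_{\alpha\in Q}f_\alpha\,\psi(b\cdot\lambda_\alpha)\Big)^2\ge0.
\]

\paragraph{Equations.}
Let $\mathbf 1_{uv}\in\F_q^{E_H}$ be the unit vector of the edge $uv$. Orthogonality of characters gives
\[
1-B_{uv}=\frac1q\sum_{\theta\in\F_q}\psi(\theta b_{uv})\,\chi_{\partial(\theta\mathbf 1_{uv})}.
\]
Each $\theta\mathbf 1_{uv}$ is short, so $\pE$ maps each summand to $\psi(\theta b_{uv})^2=1$. Hence $\pE[B_{uv}^2]=\pE[B_{uv}]=0$. The form $(f,f')\mapsto\pE[ff']$ is PSD on the functions of degree at most $D$, which include $B_{uv}$. By Cauchy--Schwarz, $\pE[B_{uv}f]=0$ for all such $f$. This completes the proof of Lemma~\ref{lem:game}.\qed

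\section{Lasserre Integrality Gap for \textsc{Directed $(2k-1)$-Spanner}}\label{sec:dir}

\subsection{The Spanner LP and Its Lifts}\label{sec:lp}

Each of our problems is given by a graph $G=(V,E)$ and a set of \emph{demands} $(s,t)$, each with a family $\mathcal P_{s,t}$ of \emph{allowed paths}. A solution is an edge set that contains an allowed path for every demand. For spanners, the demands are the edges of $G$, and the allowed paths are the $s$--$t$ paths of length at most $2k-1$. Let
\[
\mathcal Z^{s,t}=\Big\{z\in[0,1]^E:\ \sum_{e\in P}z_e\ge1\text{ for all }P\in\mathcal P_{s,t}\Big\}.
\]
The LP studied in~\cite{DNZ}, which is the projection of the flow LP of~\cite{DK11} onto its edge variables, is
\[
\begin{array}{rll}
\min&\sum_{e\in E}x_e\\[2pt]
\text{s.t.}&\sum_{e\in E}z_ex_e\ge1&\text{for every demand $(s,t)$ and every }z\in\mathcal Z^{s,t},\\[2pt]
&x_e\ge0&\text{for every }e\in E.
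\end{array}
\]
We write $\mathrm{SDP}^r$ for its level-$r$ Lasserre SDP.

\subsection{Spanner Instance}\label{sec:instance}

Take the game from Lemma~\ref{lem:game} with $\kappa=2$; the parameters $d$ and $N$ are chosen in Section~\ref{sec:params}. The directed graph $G$ has a \emph{label vertex} $(w,\sigma)$ for each $w\in L\cup R$ and $\sigma\in\Sigma$, a \emph{terminal} $w^i$ for each $w\in L\cup R$ and $i\in[T]$, and \emph{hub vertices} $p_1,\dots,p_{2k-3}$. This makes $4NT+2k-3$ vertices. There are four kinds of edges.
\begin{itemize}
\item \emph{Outer edges:} $u^i\to v^i$ for all $uv\in E_H$ and $i\in[T]$.
\item \emph{Connection edges:} $u^i\to(u,\sigma)$ and $(v,\sigma)\to v^i$ for all $u\in L$, $v\in R$, $\sigma\in\Sigma$ and $i\in[T]$.
\item \emph{Inner edges:} $(u,\sigma)\to(v,\tau)$ whenever $uv\in E_H$ and $(\sigma,\tau)$ satisfies $uv$.
\item \emph{Hub edges:} the path $p_1\to\dots\to p_{2k-3}$, an edge from every label vertex to $p_1$, and an edge from $p_{2k-3}$ to every label vertex.
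\end{itemize}
Going from one label vertex to another through the hub takes exactly $2k-2$ edges. We call a path of the form $u^i\to(u,\sigma)\to(v,\tau)\to v^i$ \emph{canonical}.

\subsection{Fractional Solution}\label{sec:frac}

For a labeling $\xi$, let $S(\xi)$ consist of all hub edges, all connection edges incident to the vertices $(w,\xi_w)$, and all inner edges leaving the vertices $(u,\xi_u)$ with $u\in L$. These sets have three properties.
\begin{enumerate}
\item[(F1)] For each $e\in E$, the indicator $X_e(\xi)$ of $e\in S(\xi)$ depends on at most one label.
\item[(F2)] All of the sets $S(\xi)$ have the same size $C$.
\item[(F3)] For each demand there is an edge $uv$ of $H$ such that $S(\xi)$ contains an allowed path for that demand whenever $B_{uv}(\xi)=0$.
\end{enumerate}
Property (F1) is immediate. Counting hub, connection and inner edges gives (F2) with
\[
C=(4NT+2k-4)+2NT+q|E_H|\le7NT+2k.
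\]
For (F3), an outer edge $u^i\to v^i$ is spanned by the canonical path through $(u,\xi_u)$ and $(v,\xi_v)$ whenever $B_{uv}(\xi)=0$. The other edges are spanned for every $\xi$, so any $uv$ will do for them. Indeed, hub edges belong to $S(\xi)$, and inner edges are spanned through the hub. A connection edge $u^i\to(u,\sigma)$ outside $S(\xi)$ is spanned by going to $(u,\xi_u)$ and then through the hub, for a total length of $2k-1$. Connection edges on the side of $R$ are symmetric.

\subsubsection{Feasibility}

The following lemma uses nothing about $G$ beyond these three properties.

\begin{lemma}\label{lem:lift}
Fix a game and an integer $r$ from Lemma~\ref{lem:game}. If an instance as in Section~\ref{sec:lp} has edge sets $S(\xi)$ satisfying (F1)--(F3), then $\mathrm{SDP}^r$ has a solution of value $C$.
\end{lemma}
\begin{proof}
Let $X_I=\prod_{e\in I}X_e$. This function has degree at most $|I|$, and $X_IX_J=X_{I\cup J}$. Set
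\[
y_I=\pE[X_I]\qquad\text{for }|I|\le2r+2.
\]
Larger sets appear in no matrix, and we give them the value $0$. Both $X_I$ and $1-X_I$ equal their own squares, so $y_I\in[0,1]$. Also $y_\varnothing=1$, and the value of $y$ is $\pE[\sum_eX_e]=\pE[C]=C$.

Given a real vector $(\gamma_I)$, put $f=\sum_I\gamma_IX_I$. The quadratic form of the moment matrix at $\gamma$ is $\pE[f^2]$, which is nonnegative because $f$ has degree at most $r+1$.

Now fix an LP constraint $\sum_ez_ex_e\ge z_0$, and let $h=\sum_ez_eX_e-z_0$. The quadratic form of its slack moment matrix at $\gamma$ is $\pE[hf^2]$, where $f$ now has degree at most $r$. An edge set containing an allowed path for a demand obeys all constraints of that demand, and every edge set obeys $x_e\ge0$. So by (F3) there is an edge $uv$ of $H$ such that $h(\xi)\ge0$ whenever $B_{uv}(\xi)=0$. By (F1) we can write
\[
h(\xi)=h_0(\xi_u,\xi_v)+\sum_{w\ne u,v}h_w(\xi_w),
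\]
and after moving constants into $h_0$ we may assume that each $h_w$ has minimum $0$. Giving each $w\neq u,v$ a label that attains this minimum shows that $h_0\ge0$ whenever $B_{uv}=0$. Therefore, in the identity
\[
h=B_{uv}h_0+(1-B_{uv})h_0+\sum_{w\ne u,v}h_w,
\]
every term after the first is a nonnegative function of at most two labels. Taking square roots pointwise, we obtain $h=B_{uv}h_0+\sum_j\phi_j^2$, where each $\phi_j$ has degree at most two. The functions $h_0f^2$ and $\phi_jf$ have degree at most $2r+2$, so part~3 of Lemma~\ref{lem:game} gives
\[
\pE[hf^2]=\pE[B_{uv}\cdot h_0f^2]+\sum_j\pE[(\phi_jf)^2]\ge0.\qedhere
\]
\end{proof}

\subsection{Integral Solutions}

\begin{claim}\label{claim:path}
An allowed path for an outer edge is either that edge or a canonical path.
\end{claim}
\begin{proof}
Every terminal is a source or a sink, so none is an interior vertex of a path. Apart from the outer edge, an allowed path from $u^i$ to $v^i$ must therefore begin with an edge $u^i\to(u,\sigma)$ and end with an edge $(v,\tau)\to v^i$. At most $2k-3$ edges lie in between, which is too few to go through the hub. So they are all inner edges. Inner edges lead from the side of $L$ to the side of $R$, so there is exactly one.
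\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that an edge set $F$ contains, for every $uv\in E_H$ and $i\in[T]$, either the outer edge from $u^i$ to $v^i$ or a canonical path between them. Then $|F|\ge gNT/2$.
\end{lemma}
\begin{proof}
Let $F_i$ be the set of outer and connection edges of index $i$ in $F$. Form a set $\Lambda$ by taking the label vertex of each connection edge in $F_i$, together with one satisfying pair $(u,\sigma),(v,\tau)$ for each outer edge $u^i\to v^i$ in $F_i$. By assumption $\Lambda$ is a cover, so $2|F_i|\ge|\Lambda|>gN$. The $T$ sets $F_i$ are disjoint, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dir}}\label{sec:params}

Let $d$ be the largest power of two with $(2d)^9\le n$, and let $N=\lfloor n/(8d^4)\rfloor$. Then $N\ge(2d)^5$ and $n/16\le NT\le n/8$. Since $k\le n/4$, the graph $G$ has at most $n$ vertices, and we add isolated vertices to reach exactly $n$.

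By Lemma~\ref{lem:lift}, $\mathrm{SDP}^r$ has a solution of value at most $7NT+2k\le2n$, where $r=\Omega(n/d^8)=\Omega(n^{1/9})$. By Claim~\ref{claim:path} and Lemma~\ref{lem:sound}, every $(2k-1)$-spanner has at least $gn/32$ edges. So the gap is at least $g/64=\Omega(n^{1/9}/\log n)$.\qed

\section{Lasserre Integrality Gap for Undirected $(2k-1)$-Spanner}

Without directions, an outer edge might be spanned by other outer edges of the same index or of a different index. Large girth prevents the former, and pendant paths prevent the latter.

\subsection{Spanner Instance}

Take the game from Lemma~\ref{lem:game} with $\kappa=k$. Build $G$ as in Section~\ref{sec:instance}, with undirected edges and two changes. The hub is now a single vertex adjacent to all label vertices. Also, each terminal $w^i$ is now the start of its own path of $k-2$ edges, called its \emph{tail}. The outer edges remain at $w^i$, while the connection edges move to the other end of the tail. (For $k=2$ the two ends coincide.) Canonical paths now include the two tails, and so have length exactly $2k-1$. The graph has $2kNT+1$ vertices.

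\subsection{Fractional Solution}

Define $S(\xi)$ as in Section~\ref{sec:frac}, and add all tail edges. Then (F1) holds, and (F2) holds with
\[
C=2NT+2NT+q|E_H|+2(k-2)NT\le(2k+1)NT.
\]
Hub and tail edges belong to $S(\xi)$. Inner and connection edges are spanned through the hub by paths of length at most three. An outer edge $\{u^i,v^i\}$ is spanned by a canonical path whenever $B_{uv}(\xi)=0$. So (F3) holds too, and Lemma~\ref{lem:lift} gives a solution of value $C$.

\subsection{Integral Solutions}

We check that Claim~\ref{claim:path} still holds. Let $G_i$ consist of the tails and outer edges of index $i$. This is a copy of $H$ with a pendant path at each vertex, and every edge leaving it leads to a label vertex. Let $P$ be an allowed path for the outer edge $\{u^i,v^i\}$.

If $P$ has no label vertex, then it stays in $G_i$ and uses only outer edges. Since the girth of $H$ exceeds $2k$, it is the edge $\{u^i,v^i\}$ itself.

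Otherwise, $P$ needs at least $k-1$ edges to reach its first label vertex, with equality only if it follows the tail of $u^i$. The same holds between its last label vertex and $v^i$. These two label vertices are distinct, because a label vertex has only one neighbor in $G_i$. As $P$ has at most $2k-1$ edges, it must follow both tails and use a single edge between the two label vertices. Thus $P$ is canonical.

The proof of Lemma~\ref{lem:sound} now applies unchanged, so every $(2k-1)$-spanner has at least $gNT/2$ edges.

\subsection{Proof of Theorem~\ref{thm:undir}}

Let $d$ be the largest power of two with $k(2d)^{2k+5}\le n$. If there is none, or if $d$ is below the constant required in Section~\ref{sec:game}, then $n^{1/(2k+5)}=O(1)$ and the theorem is trivial. Otherwise let $N=\lfloor n/(k(2d)^4)\rfloor\ge(2d)^{2k+1}$. Then $2kNT+1\le n$, and we again add isolated vertices.

Since $kd^8\le(2d)^{8(2k+5)/9}\le n^{8/9}$, the level is $r=\Omega(n/(kd^8))=\Omega(n^{1/9})$. The gap is at least $g/(4k+2)=\Omega(d/(k\log d))$. Finally, $k\log d\le\log n$, and $d=\Omega(n^{1/(2k+5)})$ by maximality. So the gap is $\Omega(n^{1/(2k+5)}/\log n)$.\qed

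\appendix

\section{Directed Steiner Network and Shallow-Light Steiner Network}\label{app:ext}

Both problems fit the setting of Section~\ref{sec:lp}, with the demands listed in the input. In \textsc{Directed Steiner Network}, the graph is directed and every $s$--$t$ path is allowed. In \textsc{Shallow-Light Steiner Network}, the graph is undirected and the allowed paths are those within a given length bound. The SDPs considered in~\cite{DNZ} are the corresponding cases of $\mathrm{SDP}^r$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Choose $d$ and $N$ as in Section~\ref{sec:params}. Delete the hub and the outer edges from the graph of Section~\ref{sec:instance}, and let the demands be the pairs $(u^i,v^i)$ with $uv\in E_H$ and $i\in[T]$. For \textsc{Shallow-Light Steiner Network}, also drop the directions and use the length bound $3$.

In both problems the allowed paths are exactly the canonical ones, so Lemma~\ref{lem:sound} shows that every solution has at least $gNT/2$ edges. With the hub edges removed, the sets $S(\xi)$ satisfy (F1)--(F3) with $C\le3NT$. By Lemma~\ref{lem:lift}, the gap at level $r=\Omega(n^{1/9})$ is at least $g/6=\Omega(n^{1/9}/\log n)$.
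\end{proof}

\end{document}
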